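# Short distance $D^0$–$\bar D^0$ mixing beyond vacuum saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Six- and eight-quark operators soften the GIM suppression of charm mixing. Existing evaluations replace their $d$ and $s$ fields by vacuum condensates, which sets the leading power in $1/m_c$ to zero. We remove this approximation. At leading order the dimension-nine contribution to $M_{12}$ has a weak phase of about $-90$ mrad, almost independently of its matrix elements, so that LHCb data exclude it as the origin of the mass difference. At large $N_c$ the mixing amplitude factorizes into two $\Delta C=1$ correlators. From this we obtain the leading-power dimension-nine width difference and the leading $\mathcal O(m_s^2)$ mass difference, each one power of $1/m_c$ earlier than the known condensate terms. Both depend on just two hadronic constants. We compute their leading non-analytic part and bound them using CP violation and unitarity.

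## 1 Introduction

Charm oscillations are now measured far better than they are understood. The latest LHCb combination [1] gives

$$
\begin{aligned}
x&=\frac{\Delta M}{\Gamma_D}=(4.2^{+0.4}_{-0.5})\cdot10^{-3}, &\qquad \phi_M&=4^{+11}_{-10}\ \text{mrad},\\
y&=\frac{\Delta\Gamma}{2\Gamma_D}=(6.18^{+0.17}_{-0.18})\cdot10^{-3}, & \phi_\Gamma&=19^{+23}_{-24}\ \text{mrad}.
\end{aligned}\tag{1}
$$

Here $\phi_M$ and $\phi_\Gamma$ are the phases of $M_{12}$ and $\Gamma_{12}$ relative to their CKM-leading parts, called $\phi_2^{M,\Gamma}$ in [2].

These quantities can be approached by summing over hadronic channels [3] or through the heavy-quark expansion. The latter works well for lifetimes: the ratio $\tau(D^+)/\tau(D^0)$ is now known at NNLO and agrees with experiment [4]. In mixing, GIM cancellations reduce its four-quark terms to less than $10^{-5}$ [5, 6]. Much larger values have been obtained by allowing for duality violation [7], by choosing flavour-dependent renormalization scales [8], and in a Dyson–Schwinger model [9].

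Georgi observed that the cancellations are weaker for operators with more quark fields [10]. In units of $G_F^2f_D^2M_D$, and omitting powers of the hadronic scale, six-quark operators (dimension nine) contribute to $M_{12}$ at order $m_s^3/m_c^3$. Eight-quark operators contribute at order $m_s^2/m_c^4$. Their tree-level coefficients are known [11, 12], but their matrix elements were only estimated dimensionally.

Bobrowski, Lenz and Rauh [13] factorized the soft quark pair into the vacuum condensate and found

$$x=(6\pm2)\cdot10^{-5},\qquad y=(8\pm9)\cdot10^{-6}.$$

They assigned corrections of order $1/N_c$ to this step and proposed the eight-quark operators for further study. Dulibić, Melić and Petrov [14] added mixed and four-quark condensates in $x$, with a result that remains far below experiment. Because a vector current has no vacuum expectation value, the terms in these calculations start at $m_s^3/m_c^4$ and $m_s^2/m_c^6$. This leaves open whether non-factorizable matrix elements could close the gap.

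We address this question in two steps. Section 2 shows, at any $N_c$, that dimension nine comes with a large and calculable weak phase. Section 3 replaces vacuum saturation by the large-$N_c$ limit and derives the terms of order $m_s^3/m_c^3$ in $x$ and $y$, and of order $m_s^2/m_c^5$ in $x$. Section 4 discusses their size. Throughout we assume local quark-hadron duality, as in [13, 14].

## 2 The weak phase at dimension nine

With $\Gamma^\mu=\gamma^\mu(1-\gamma_5)$, the weak Hamiltonian is

$$
\mathcal H=\frac{G_F}{\sqrt2}\sum_{q,q'=d,s}V_{cq}^*V_{uq'}\Big[C_1(\bar q\Gamma^\mu c)(\bar u\Gamma_\mu q')+C_2(\bar q_i\Gamma^\mu c_j)(\bar u_j\Gamma_\mu q'_i)\Big].\tag{2}
$$

We neglect penguin operators, whose coefficients are a few per cent, and terms of relative order $m_c^2/m_b^2$. The mixing amplitude is

$$
\mathcal M\equiv M_{21}-\frac i2\Gamma_{21}=\frac{-i}{4M_D}\int d^4\eta\,\langle\bar D^0|T\,\mathcal H(\eta)\mathcal H(0)|D^0\rangle .\tag{3}
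$$

We choose $CP|D^0\rangle=|\bar D^0\rangle$, so that $x-iy=2\mathcal M/\Gamma_D$ in the CP limit. For $\lambda_q=V_{cq}^*V_{uq}$, unitarity allows us to write

$$
\lambda_{s,d}=\lambda\Big(\pm1-\frac\xi2\Big),\qquad \xi=\frac{\lambda_b}{\lambda}=|\xi|e^{-i\gamma},\qquad r\equiv|\xi|\sin\gamma ,
$$

with $\lambda$ real. We set $m_d=0$ in short-distance coefficients. We write $z_q=m_q^2/m_c^2$, $z=z_s$ and $\hat a=a_\mu\gamma^\mu$, and denote the meson velocity by $v$. Table 1 lists the numerical input.

| parameter | input | parameter | input |
|---|---|---|---|
| $\lambda$ | 0.219 | $f_D$ | 0.212 GeV |
| $\lvert\lambda_b\rvert$ | $1.56\cdot10^{-4}$ | $M_D$ | 1.865 GeV |
| $\gamma$ | $63.2^\circ$ | $1/\Gamma_D$ | 0.410 ps |
| $m_c$ | 1.27 GeV | $\alpha_s$ | 0.38 |
| $m_c/m_s$ | 11.77 | $m_s\langle\bar ss\rangle$ | $-1.9\cdot10^{-3}\ \text{GeV}^4$ |

*Table 1: Input values. They give $r=6.4\cdot10^{-4}$ and $z=7.2\cdot10^{-3}$. In numerical results we use $N_c=3$ and $C_F=4/3$.*

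At lowest order in $\alpha_s$, and for any $N_c$, the six-quark operators of dimension nine give

$$
M_{21}^{(9)}=\lambda^2\left[\frac{z}{1-z}\Big(1-\frac\xi2\Big)-\xi\right]\left[(R_s-R_d)-\frac\xi2(R_s+R_d)\right],\tag{4}
$$

where $R_s$ and $R_d$ are real hadronic matrix elements.

To derive (4), note that such an operator arises from contracting exactly one $d$ or $s$ line between the two vertices in (3). All other light fields are soft, so this line carries momentum $\pm m_cv$. Both of its ends are left-handed, and therefore

$$
\Gamma^\mu\,\frac{\pm m_c\hat v+m_q}{m_c^2-m_q^2}\,\Gamma^\nu=\pm\frac{\Gamma^\mu\hat v\,\Gamma^\nu}{m_c}\,\frac1{1-z_q}.
$$

The flavour $q$ of the hard line thus enters only through the factor $\lambda_q/(1-z_q)$, for every colour structure. By strangeness conservation the uncontracted pair has a single flavour $q'$, and it carries the factor $\lambda_{q'}$. Let $R_{q'}$ be the matrix element of everything that remains. It is real by CP invariance of QCD. Hence

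$$
M_{21}^{(9)}=\Big(\sum_q\frac{\lambda_q}{1-z_q}\Big)\Big(\sum_{q'}\lambda_{q'}R_{q'}\Big),
$$

which is (4).

The hadronic factor in (4) is almost real. If $|R_s+R_d|\le20\,|R_s-R_d|$, its phase is below 7 mrad, modulo $\pi$. The phase of $M_{12}=M_{21}^*$ is then fixed by the first factor:

$$
\phi_M^{(9)}\simeq-\arctan\frac{r}{z-|\xi|\cos\gamma}\simeq-92\ \text{mrad}.\tag{5}
$$

This differs from (1) by about nine times the experimental error. A large phase of the four-quark terms was noticed in [6], where it depends strongly on scale and bag parameters. In (5) the hadronic input has dropped out.

There is no natural way around this result. To come within two standard deviations of (1), radiative corrections would have to enlarge the coefficient of $z$ by a factor of five. Alternatively one would need $|R_s+R_d|>200\,|R_s-R_d|$. In that case, reproducing $x$ requires each single-flavour diagram to contribute more than $50\,\Gamma_D$ to $\Delta M$. Large matrix elements at dimension nine therefore cannot explain the measured mass difference.

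## 3 Charm mixing at large $N_c$

All soft dynamics will be contained in the $\Delta C=1$ correlator

$$
a_q^{\mu\nu}(\eta)=\frac1F\langle0|T\,(\bar u\Gamma^\mu q)(\eta)\,(\bar q\Gamma^\nu c)(0)|D^0\rangle ,\tag{6}
$$

where $\langle0|\bar u\Gamma^\mu c|D^0\rangle=Fv^\mu$ and $F=f_DM_D$. Its SU(3) breaking part at the origin defines two real constants of order $m_s$:

$$
a_s^{\mu\nu}(0)-a_d^{\mu\nu}(0)=E_L\,v^\mu v^\nu+\tfrac13E_T\,(v^\mu v^\nu-g^{\mu\nu}).\tag{7}
$$

Short-distance singularities of this difference start at order $m_s^2$ and are absorbed by the four-quark operators. Our result at leading order in $1/N_c$ is

$$
\boxed{
\begin{aligned}
x&=\kappa\,\big[(z+3\zeta)E_L+(z+\zeta)E_T\big], &\quad x\,\phi_M&=-r\,\kappa\,(E_L+E_T),\\
y&=-\kappa\,\alpha_sC_F\,z\,E_L, & y\,\phi_\Gamma&=-\tfrac23\,r\,\kappa\,\alpha_sC_F\,E_T ,
\end{aligned}}\tag{8}
$$

with

$$
\kappa=\frac{2G_F^2f_D^2M_D\lambda^2}{m_c\Gamma_D}=0.54\ \text{GeV}^{-3},\qquad
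\zeta=\frac{4\pi\alpha_sC_F}{N_c}\,\frac{m_s\langle\bar ss\rangle}{m_c^4}=-1.55\cdot10^{-3}.
$$

Here $x\phi_M$ and $y\phi_\Gamma$ stand for the imaginary parts of $2M_{12}/\Gamma_D$ and $\Gamma_{12}/\Gamma_D$. The terms containing $\zeta$ come from eight-quark operators, and all others are of dimension nine. The small four-quark contributions are not shown. The eight-quark term in $y$ starts at order $\alpha_s^2$, and we have not computed it. The rest of this section derives (8).

**Factorization.** We use the standard counting rules [15], in which $C_1=1$ and $C_2=\mathcal O(1/N_c)$. The leading diagrams for (3) have two quark loops, each filled with planar gluons. Follow the charm quark of the $D^0$. It turns into $q$ at one vertex and into $u$ at the other, and the loop closes on the spectator. The second loop does the same for the $\bar D^0$. Diagrams in which each loop meets only one vertex are disconnected and vanish by momentum conservation. Joining the two loops, or inserting $C_2$, costs at least a factor $1/N_c$.

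The first loop is $Fa_q^{\mu\nu}(\eta)$. CPT and translation invariance give for the second

$$
\langle\bar D^0|T\,(\bar q'\Gamma_\mu c)(\eta)\,(\bar u\Gamma_\nu q')(0)|0\rangle=F\,e^{ip\cdot\eta}\,a_{q',\nu\mu}(\eta),\qquad p=M_Dv .
$$

There are two ways to assign the vertices, so

$$
\mathcal M=-i\,\frac{G_F^2F^2}{4M_D}\sum_{q,q'}\lambda_q\lambda_{q'}\int d^4\eta\;e^{ip\cdot\eta}\,a_q^{\mu\nu}(\eta)\,a_{q',\nu\mu}(\eta).\tag{9}
$$

This holds for arbitrary quark masses.

We now expand in $1/m_c$. The large momentum can pass through either factor, with the other evaluated at $\eta=0$. Define

$$
A_q^{\mu\nu}(k)=-i\!\int\! d^4\eta\,e^{ik\cdot\eta}a_q^{\mu\nu}(\eta),\qquad
A_q^{\mu\nu}(p)=\frac2{m_c}\Big[h_L^q\,v^\mu v^\nu+h_T^q\,(v^\mu v^\nu-g^{\mu\nu})\Big].
$$

The two choices contribute equally, and (9) becomes

$$
\frac{2\mathcal M}{\Gamma_D}=\kappa\sum_{j=L,T}\big[h_j^s-h_j^d-\xi\,h_j^d\big]E_j ,\tag{10}
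$$

up to terms of order $\xi m_s^2$ and $\xi^2$. At tree level $h_L^q=h_T^q=1/(1-z_q)$.

Since both ends of the $s$ line are left-handed, a term linear in $m_s$ can enter $h^s-h^d$ only through an operator with an additional $\bar s\ldots s$ pair. Its coefficient is of order $g_s^2\sim1/N_c$. It survives at large $N_c$ only if the pair has a vacuum expectation value. In the lowest such operator the pair is a vector current, which has none. *The eight-quark term of order $m_s^2/m_c^4$ considered in [10–12] therefore vanishes at leading order in $1/N_c$.* The first survivors are $m_s\bar ss$ and $\bar s\gamma^\alpha D^\beta s$, which give terms proportional to $\zeta$.

Both factors in (9) can also be hard. In the CKM-leading part this gives terms proportional to $z^2$, $z\zeta$ and $\zeta^2$. The first is the box diagram. The other two are of order $m_s^3/m_c^4$ and $m_s^2/m_c^6$, and are power corrections to (8).

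**One-gluon exchange.** The absorptive part and the coefficient of $\zeta$ follow from the same four diagrams. A gluon of momentum $k$ is exchanged between the lines (a) $q$–$q$, (b) $c$–$q$, (c) $q$–$\bar u$ and (d) $c$–$\bar u$. The quark line under the gluon has momentum $l=v-k$, where we set $m_c=1$, $m=m_q$, $z=m^2$ and $w=1-z$.

For an odd string $X$ built from $\gamma^\mu$, $\gamma^\nu$ and $\hat v$,

$$
\langle0|\bar uX(1-\gamma_5)c|D^0\rangle=F\langle X\rangle,\qquad \langle X\rangle=\tfrac14\mathrm{Tr}[X\hat v].
$$

We quote tensors by their rest-frame components $(L,T)=(X^{00},\frac13X^{ii})$. Using $\hat vc=c$, the Feynman-gauge correction is

$$
\delta h=-g_s^2C_F\int\frac{d^4l}{(2\pi)^4}\,\frac1{k^2}\sum_{n=a}^d\big\langle X_n[S(l)]\big\rangle,\qquad S(l)=\frac{i(\hat l+m)}{l^2-m^2},\tag{11}
$$

where

$$
\begin{aligned}
X_a[P]&=\frac{\gamma^\mu\,[(\hat v+m)\gamma^\alpha P\gamma_\alpha(\hat v+m)]_{\rm o}\,\gamma^\nu}{w^2}, &
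X_b[P]&=\frac{\gamma^\mu\,[(\hat v+m)\gamma^\alpha P]_{\rm o}\,\gamma^\nu Y_\alpha}{w\,(l^2-1)},\\
X_c[P]&=-\frac{\gamma^\alpha\hat k\gamma^\mu\,[P\gamma_\alpha(\hat v+m)]_{\rm o}\,\gamma^\nu}{w\,k^2}, &
X_d[P]&=-\frac{\gamma^\alpha\hat k\gamma^\mu\,[P]_{\rm o}\,\gamma^\nu Y_\alpha}{k^2\,(l^2-1)} .
\end{aligned}\tag{12}
$$

Here $Y_\alpha=\hat l\gamma_\alpha+\gamma_\alpha\hat v$, and $[\ldots]_{\rm o}$ keeps the terms with an odd number of Dirac matrices.

**The absorptive part.** Diagrams (c) and (d) have a double pole in $k^2$, which we write as $\partial_t(k^2-t)^{-1}$ at $t\to0^+$. For $t>0$ the charm propagator cannot be cut. Only the cut $l^2=z$, $k^2=t$ remains. Its phase-space factor is $\beta=\sqrt{(w+t)^2-4t}$, and on it

$$
\omega\equiv v\cdot k=\frac{w+t}2,\qquad e\equiv v\cdot l=1-\omega,\qquad U,V\equiv2\omega e\mp\frac{w-t}2 .
$$

With $P=\hat l+m$, the traces of (12) are

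$$
\begin{aligned}
\langle X_a\rangle&=-\frac{1-6z+z^2}{w^2}\,(1,1), &
\langle X_b\rangle&=-\frac{\big(1+3z+2U-4z\omega,\ 1+3z-\frac23V\big)}{w^2},\\
\langle X_c\rangle&=-\frac{\big(4z\omega-2U,\ \frac23V\big)}{w\,t}, &
\langle X_d\rangle&=\frac{2(1+2\omega)\big(U,\frac13V\big)-2te\,(1,1)}{w\,t},
\end{aligned}
$$

where the first two are needed, and given, only at $t=0$. The cutting rule gives $\mathrm{Im}\,h=\frac14\alpha_sC_F\sum_nI_n$. Here $I_n=\beta\langle X_n\rangle$ for (a) and (b), and $I_n=\partial_t\big(\beta\,t\langle X_n\rangle\big)$ for (c) and (d), all at $t=0$. At that point

$$
\beta=w,\quad\beta'=-\frac{1+z}w,\quad U=\frac{wz}2,\quad U'=z+\frac12,\quad V=\frac{w(2+z)}2,\quad V'=z-\frac12 .
$$

The individual results are in Table 2. Their sum is

$$
\mathrm{Im}\,h_L=\alpha_sC_F\,z(1-z),\qquad \mathrm{Im}\,h_T=-\frac{\alpha_sC_F}3\,(2+z^2).\tag{13}
$$

Since $\mathrm{Im}\,h_T$ has no term linear in $z$, only $E_L$ enters $y$.

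| diagram | $wI_L$ | $wI_T$ | $J^{(0)}$ | $J^{(1)}$ |
|---|---|---|---|---|
| a | $-1+6z-z^2$ | $-1+6z-z^2$ | $(8,8)$ | $(-1,-1)$ |
| b | $-(1+z)^2$ | $-\frac13(1+10z+z^2)$ | $(2,-2)$ | $(-3,-1)$ |
| c | $1+z^2$ | $1+z^2$ | $(-4,0)$ | $(3,-1)$ |
| d | $1-7z^2+4z^3$ | $\frac13(-7-3z^2+4z^3)$ | $(0,0)$ | $(7,1)$ |
| sum | $4zw^2$ | $-\frac43w(2+z^2)$ | $(6,6)$ | $(6,-2)$ |

*Table 2: Contributions to the absorptive part ($I$) and to the condensate coefficient ($J$).*

**The eight-quark term.** We replace the propagator in (11) by the vacuum value [16]

$$
\langle q(\eta)\bar q(0)\rangle=-\frac{\langle\bar qq\rangle}{4N_c}\Big(1-\frac{im}4\hat\eta+\ldots\Big).\tag{14}
$$

As shown above, this step is exact at large $N_c$ inside the hard factor. To first order in $m$ it gives

$$
\delta h=\frac{g_s^2C_F\,m\langle\bar qq\rangle}{4N_c}\sum_n\big(J_n^{(0)}+J_n^{(1)}\big),\qquad
J_n^{(0)}=\frac{\langle X_n[1]\rangle}m,\qquad
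J_n^{(1)}=\frac14\frac{\partial}{\partial l^\rho}\frac{\langle X_n[\gamma^\rho]\rangle}{k^2},
$$

evaluated at $l=0$ and $m\to0$. The entries of Table 2 add up to $(12,4)$, so that

$$
\delta h^s_L=3\zeta,\qquad\delta h^s_T=\zeta .\tag{15}
$$

Inserting the tree-level values, (13) and (15) into (10) yields (8).

The calculation passes three checks. The poles of the individual $I_n$ at $z=1$ cancel in the sum, as they must for soft gluons attached to a colour singlet. Current conservation requires $\mathrm{Im}\,h_L=0$ at $z=0$, in agreement with (13). Finally, the Ward identity expresses $h_L-1$ through $m$ times the correlator of the density $\bar u(1+\gamma_5)q$. Evaluating that correlator reproduces both the term linear in $z$ in (13) and the coefficient $3\zeta$ in (15).

## 4 SU(3) breaking in the soft background

Vacuum saturation amounts to using (14) in the *soft* factor as well. The constant term drops out between left-handed currents, which gives $E_L=E_T=0$. The term linear in $\eta$ acts as a derivative on the hard factor. With the identity $\gamma^\mu\gamma^\beta\Gamma^\nu\otimes\gamma_\nu\gamma^\alpha\Gamma_\mu=4\,\Gamma^\alpha\otimes\Gamma^\beta$, Eq. (9) then gives

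$$
x_{\rm cond}=\kappa z\left(-\frac{3m_s\langle\bar ss\rangle}{2N_cm_c}\right)=2.9\cdot10^{-6}.\tag{16}
$$

This agrees in magnitude with the large-$N_c$ limit of the quark-condensate term of [14].

In QCD the constants in (7) do not both vanish. In the heavy-quark limit, their leading non-analytic dependence on the quark masses is

$$
E_T\big|_{m_q^{3/2}}=\frac{g}{8\pi}\,(m_K^3-m_\pi^3),\qquad E_L\big|_{m_q^{3/2}}=0,\tag{17}
$$

where $g\simeq0.57$ is the $D^*D\pi$ coupling.

To see this, recall that at large $N_c$ the function $A_s^{\mu\nu}(k)$ is a sum of meson tree graphs. The only light state in it is the kaon. For soft kaons, heavy meson chiral perturbation theory gives [17], up to a phase,

$$
\langle K^-(k)|\bar s\gamma^\nu c|D^0\rangle=\frac Ff\Big[v^\nu+g\,\frac{k^\nu-(v\cdot k)v^\nu}{v\cdot k}\Big].
$$

The kaon decay constant $f$ cancels against the matrix element of the light current, and the axial Ward identity fixes the overall sign. The kaon pole therefore contributes

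$$
a_s^{\mu\nu}(0)=i\int\frac{d^4k}{(2\pi)^4}\,\frac{k^\mu}{k^2-m_K^2+i0}\Big[v^\nu+g\,\frac{k^\nu-(v\cdot k)v^\nu}{v\cdot k-i0}\Big].
$$

The $00$ component is odd in $k$ and vanishes. For the spatial trace we close the $k^0$ contour in the lower half plane:

$$
a_s^{ii}(0)=\frac g2\int\frac{d^3k}{(2\pi)^3}\,\frac{\vec k^2}{\vec k^2+m_K^2}=\frac{g\,m_K^3}{8\pi}+\text{terms analytic in }m_K^2 .
$$

For $a_d$ the kaon is replaced by the pion, and (17) follows.

The term (17) is of order $N_c^0$. *Corrections to vacuum saturation of the soft pair are thus not suppressed by $1/N_c$, and they enter one power of $1/m_c$ before the condensate.* Numerically, (17) equals $2.7\cdot10^{-3}\ \text{GeV}^3$. At dimension nine it contributes $1.0\cdot10^{-5}$ to $x$, between three and four times (16). Relative to the measured $x$, it contributes $-0.2$ mrad to $\phi_M$. These numbers are not complete predictions, because $E_L$ and $E_T$ may also contain terms linear in $m_s$ that chiral symmetry does not fix.

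The full constants can nevertheless be bounded, since they enter the CP-violating quantities in (8) without the factor $z$. Suppose that these terms are not cancelled by contributions outside (8). At two standard deviations, (1) requires $|x\phi_M|<1.2\cdot10^{-4}$, and hence

$$
\kappa\,|E_L+E_T|<0.19 .\tag{18}
$$

A second bound follows from unitarity; see [2, 18] for related arguments. Write $\Gamma_{21}=\sum\lambda_q\lambda_{q'}\Gamma_{qq'}$. Its term linear in $\xi$ is $-\lambda^2\xi\,(\Gamma_{ss}-\Gamma_{dd})$. By the Cauchy–Schwarz inequality and CP invariance of QCD, $\lambda^2|\Gamma_{qq}|$ cannot exceed the width generated by the $c\to q\bar qu$ operator alone.

The $s$ and $d$ operators interfere only if each quark line closes on its own vertex, which is suppressed by $1/N_c$. The two widths therefore add up to the singly Cabibbo-suppressed width $B_{\rm SCS}\Gamma_D$. This gives $|y\phi_\Gamma|\le rB_{\rm SCS}$, or

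$$
\kappa\,|E_T|\le\frac{3B_{\rm SCS}}{2\alpha_sC_F}\le0.30 .\tag{19}
$$

Cabibbo counting gives $B_{\rm SCS}\simeq0.08$, and we have allowed for $0.10$.

Eliminating $E_L$ in favour of $E_L+E_T$ in (8), we find

$$
\begin{aligned}
|x|&\le0.19\,|z+3\zeta|+0.30\cdot2|\zeta|\simeq1.4\cdot10^{-3},\\
|y|&\le z\,\alpha_sC_F\,(0.19+0.30)\simeq1.8\cdot10^{-3}.
\end{aligned}\tag{20}
$$

The first bound does not rely on the partial cancellation between $z$ and $\zeta$: for $\zeta=0$ it is again $1.4\cdot10^{-3}$. Both limits are about one third of the measured values. No choice of $E_L$ and $E_T$ allows (8) to satisfy unitarity and describe the data. Corrections in $\alpha_s$, $1/N_c$ and $1/m_c$ may be sizeable for charm and are not included in (20).

## 5 Summary and outlook

We have studied the multi-quark contributions to charm mixing without vacuum saturation of the soft quark pair. At leading order in $\alpha_s$ and any $N_c$, the dimension-nine part of $M_{12}$ has a phase of about $-90$ mrad, set by CKM elements and $m_s^2/m_c^2$. The measured phase rules out this contribution as the source of the mass difference.

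At large $N_c$ the mixing amplitude is a convolution of two $\Delta C=1$ correlators. This gave closed expressions for the dimension-nine width difference at order $\alpha_sm_s^3/m_c^3$, for the eight-quark mass difference at order $\alpha_sm_s^2/m_c^5$, and for both weak phases. The width and mass terms each precede the corresponding condensate terms of [13, 14] by one power of $1/m_c$. The kaon contribution (17) shows that the matrix elements omitted there are present at leading order in $1/N_c$.

These results do not explain the observed oscillations. They limit the leading short-distance terms to about a third of the measured rates, and the calculable part is far smaller. This points to local duality violation, or to unexpectedly large subleading terms, as the origin of charm mixing.

Two tasks remain. One is the $\mathcal O(\alpha_s^2)$ eight-quark term in $y$. The other is a determination of $E_L$ and $E_T$. These are $D$-to-vacuum matrix elements of local four-quark operators, so a lattice calculation of them would not need the spectral reconstruction required for the full mixing amplitude [19].
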